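\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The optimal rate for subcollections]{Duke's Theorem for subcollections: the optimal rate and the role of the regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka and Einsiedler showed that closed geodesics of discriminant $d$ which make up a proportion $1/\varphi$ of their collection equidistribute with error $O(\sqrt{\varphi/\log d})$. We improve this to $O(\sqrt{\log(2\varphi)/\log d})$ and prove that the new bound is optimal in the whole range. We also address their question on regulators of size $d^{\rho}$. For almost all discriminants one may then take $\varphi$ nearly as large as $d^{\rho/2}$. For every $\rho<\frac14$ we give a family in which the threshold is exactly $d^{\rho}$. In particular, a single closed geodesic of length $d^{1/4-\epsilon}$ need not equidistribute.
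\end{abstract}

\maketitle

\section{Introduction}

The closed geodesics on the modular surface are sorted into finite collections by their discriminant, and Duke's Theorem \cite{Duke88} says that these collections equidistribute as the discriminant grows. Aka and Einsiedler \cite{AE} studied how much of a collection can be discarded before this fails. Here we find the true order of the error in their theorem, and we take up their question about large regulators.

Let $G={\rm SL}_2(\bR)$, $\Gamma={\rm SL}_2(\bZ)$ and $X=\Gamma\backslash G$, with Haar probability measure $\mu_X$. We view $x=\Gamma g$ as the lattice $\bZ^2g$. The geodesic flow is $x\mapsto xa_t$, where $a_t=\diag(e^{t/2},e^{-t/2})$. For a positive non-square discriminant $d$, let $\cO_d$ be the quadratic order of discriminant $d$. Let $\cG_d$ be the set of closed orbits of those lattices whose ring of diagonal endomorphisms is $\{\diag(\alpha,\alpha'):\alpha\in\cO_d\}$, where $\alpha'$ is the conjugate of $\alpha$. We write $l(\cdot)$ for total length. The following is classical.

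\begin{fact}\label{fact}
Every closed geodesic lies in exactly one $\cG_d$. Moreover:
\begin{enumerate}
\item The elements of $\cG_d$ correspond to the $\Gamma$-classes of primitive binary quadratic forms of discriminant $d$.
\item They all have length $l_d=2\log\epsilon_d\geq\log d$, where $\epsilon_d>1$ is the least unit of norm one in $\cO_d$. Thus $l_d$ is two or four times the regulator.
\item $l(\cG_d)=2\sqrt d\,L(1,(\frac d\cdot))=d^{1/2+o(1)}$.
\item The closed geodesics of length at most $L$ have total length $\ll e^L$.
\end{enumerate}
\end{fact}
\begin{proof}
See \cite[\S2]{ELMV} and \cite{Sarnak}.
\end{proof}

Let $\mu_\phi$ be the invariant probability measure on a closed geodesic $\phi$. For a non-empty $I\subset\cG_d$ put
\[
\mu_I=\frac1{|I|}\sum_{\phi\in I}\mu_\phi,\qquad \mu_d=\mu_{\cG_d},\qquad \varphi(I)=\frac{l(\cG_d)}{l(I)}.
\]
Test functions are real-valued, and implied constants may depend on them and on $\epsilon$. The main theorem of \cite{AE} is the bound $|\mu_I(f)-\mu_X(f)|\ll(\varphi(I)/\log d)^{1/2}$. The dependence on $\varphi(I)$ is in fact logarithmic:

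\begin{thm}\label{thm:upper}
Let $f\in C_c^\infty(X)$. For every $d$ and every non-empty $I\subset\cG_d$,
\[
|\mu_I(f)-\mu_X(f)|\ll\left(\frac{\log(2\varphi(I))}{\log d}\right)^{1/2}.
\]
\end{thm}

This cannot be improved for any size of subcollection, or for any test function whose error is not identically zero:

\begin{thm}\label{thm:lower}
Let $f\in C_c^\infty(X)$ satisfy $\mu_\phi(f)\neq\mu_X(f)$ for at least one closed geodesic $\phi$. For all large $D$ and all $2\leq K\leq D$ there are $d\in[\sqrt D,D]$ and $I\subset\cG_d$ with $\varphi(I)\leq K$ and
\[
\mu_I(f)-\mu_X(f)\gg\left(\frac{\log K}{\log d}\right)^{1/2}.
\]
\end{thm}

Equidistribution for $\varphi(I)=d^{o(1)}$, without a rate, follows from the entropy method of \cite{ELMV}, as was observed in \cite{AE}. Its failure for $\varphi(I)=d^a$ with $a>0$ fixed is shown by Lindenstrauss' construction in \cite[\S4]{AE} and by Bourgain and Kontorovich \cite{BK}. The use of large deviations in such problems goes back to Linnik and was developed in \cite{EMV,Khayutin}. The closest result to Theorem \ref{thm:upper} is due to T.~Kim and Mor \cite{KimMor}. They prove large deviation bounds with a quadratic rate on finite-volume homogeneous spaces, and deduce effective uniqueness of the measure of maximal entropy with a square-root bound in the entropy defect. Proposition \ref{prop:moments}(1) below is a bound of their type, and we claim no priority for it. We give a short proof which also yields the matching lower bound needed for Theorem \ref{thm:lower}.

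Aka and Einsiedler ask whether smaller subcollections equidistribute when the regulator is at least a power of $d$. The relevant quantity is the variance
\[
V_d(f)=\frac1{|\cG_d|}\sum_{\phi\in\cG_d}\big(\mu_\phi(f)-\mu_X(f)\big)^2,
\]
since the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\mu_I(f)-\mu_X(f)|^2\leq\varphi(I)V_d(f).
\end{equation}
Subconvexity controls $V_d(f)$ only when the class number is very small \cite{Popa,HM}. The best range we know is $|\cG_d|\ll d^{1/128-\epsilon}$, due to Humphries and Yang \cite{HY}. We give a positive answer for almost all discriminants.

\begin{thm}\label{thm:almost}
For $f\in C_c^\infty(X)$ we have $\sum_{d\leq D}l_dV_d(f)^2\ll D^{1+\epsilon}$. Hence, given $0<\theta<1$, for all but $O(D^{1-\theta+\epsilon})$ discriminants $d\leq D$, every non-empty $I\subset\cG_d$ satisfies
\[
|\mu_I(f)-\mu_X(f)|\leq\varphi(I)^{1/2}\big(d^\theta/l_d\big)^{1/4}.
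\]
\end{thm}

Suppose that $l_d\geq d^\rho$ and $a<\rho/2$. Outside a power-saving exceptional set of $d$, all subcollections with $\varphi(I)\leq d^a$ then equidistribute at a polynomial rate. This includes each individual geodesic when $|\cG_d|\leq d^{1/6-\epsilon}$. Small regulators are themselves expected to be rare: heuristically, about $D^{1/2+\rho}$ discriminants up to $D$ have $l_d\approx D^\rho$. Among those, the exceptional set should be negligible only when $\rho>\frac14$.

Waldspurger's formula, together with the Lindel\"of and Ramanujan conjectures, predicts the bound $d^{-1/4+\epsilon}$ for the Weyl sums twisted by class group characters. By Plancherel's formula this would give $V_d(f)\ll d^\epsilon/l_d$. Equidistribution would follow for $\varphi(I)\leq l_dd^{-\epsilon}$, and in particular for single geodesics of length at least $d^{1/4+\epsilon}$. The exponent $\frac14$ is described in \cite{ELMVDuke} as the limit of naive harmonic analysis. We show unconditionally that both ranges are true barriers.

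\begin{thm}\label{thm:threshold}
Let $0<\rho<\frac14$ and $\kappa=\frac1{2\rho}-1$. Consider the discriminants
\[
d=q^2(t^2-4),\qquad q\text{ prime},\quad t\equiv2\pmod q,\quad q^\kappa<t\leq2q^\kappa.
\]
As $d\to\infty$ in this family, $l_d=d^{\rho+o(1)}$ and the following hold.
\begin{enumerate}
\item If $a<\rho$, all subcollections with $\varphi(I)\leq d^a$ equidistribute.
\item If $a>\rho$, then along a subsequence there are subcollections with $\varphi(I)\leq d^a$ and $\mu_I\to c\mu_X$ for some $0<c<1$.
\item There are $\phi_d\in\cG_d$ with $\mu_{\phi_d}\to\frac{2\rho}{1-2\rho}\,\mu_X$.
\end{enumerate}
\end{thm}

For example, the discriminants $q^4(q^2+4)$ carry geodesics of length $d^{1/6+o(1)}$ which converge to $\frac12\mu_X$. Conjecture 1.9 of \cite{ELMVDuke} asserts that periodic torus orbits whose volume is at least a power of the discriminant have only algebraic limits. By (3) it fails for ${\rm PGL}_2$, unless proper non-zero multiples of Haar measure are counted as algebraic. Obtaining partial escape of mass from Hecke neighbours of orbits that go high into the cusp is an idea of Solan and Yifrach \cite{SY}; see also \cite{AS} for Hecke neighbours of a fixed geodesic. What we add is the comparison of length with discriminant and the exact threshold.

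We do not prove the predicted range $\varphi(I)\leq l_dd^{-\epsilon}$ for every $d$. This appears to need a power saving in the mixing conjecture of Michel and Venkatesh \cite{MV} (see \cite{BBK,KSKim} for that conjecture for CM points). We also leave open the best constant in Theorem \ref{thm:upper}, and whether the examples in Theorems \ref{thm:lower} and \ref{thm:threshold} can have fundamental discriminant.

In \S\ref{sec:prelim} we estimate exponential moments of ergodic integrals and recall the effective form of Duke's Theorem. Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:almost} are proved in \S\ref{sec:upper}, \S\ref{sec:lower} and \S\ref{sec:almost}. The construction behind Theorem \ref{thm:threshold} occupies \S\ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

Put $u(s)=\mat10s1$ and $n(s)=\mat1s01$, so that
\begin{equation}\label{eq:comm}
u(s)a_t=a_tu(se^t),\qquad n(s)a_t=a_tn(se^{-t}).
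\end{equation}
Right multiplication by $w=\mat01{-1}0$ preserves $\mu_X$, reverses time and exchanges the two horocycle flows. Let $\sys(x)$ be the length of a shortest non-zero vector of a lattice $x$. The height $y(x)=\sys(x)^{-2}$ of $x\in X$ is the imaginary part of its base point in the standard fundamental domain. We write $(a_tF)(x)=F(xa_t)$ and $F^\circ=F-\mu_X(F)$. Norms $\|\cdot\|_{C^k}$ on $X$ are taken with respect to left-invariant derivatives.

\subsection{Expanding horocycles}

We use effective mixing in the following form.

\begin{lem}\label{lem:horo}
There are $\delta>0$ and $k\geq1$ such that for compact $\Omega\subset X$, $x\in\Omega$, $r\geq0$, $\omega\in C_c^\infty((-1,1))$ and $F\in C_c^\infty(X)$,
\[
\Big|\int\omega(v)F^\circ(xu(v)a_r)\,dv\Big|\leq C_\Omega\|\omega\|_{C^k}\|F\|_{C^k}e^{-\delta r}.
\]
\end{lem}
\begin{proof}
See \cite[Proposition 2.4.8]{KM96}, and \cite[Theorem 2.3]{KM12} for the dependence on the functions.
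\end{proof}

\subsection{Exponential moments}

Fix a non-zero $f\in C_c^\infty(X)$ and let $c=\mu_X(f)$. For real $\lambda$ with $|\lambda|\leq\lambda_0:=\min(1,\delta/(2\|f\|_\infty))$ put
\[
S_t=\int_0^ta_sf\,ds,\qquad E_t=e^{\lambda S_t},\qquad N(t)=\mu_X(E_t).
\]
The choice of $\lambda_0$ ensures that
\begin{equation}\label{eq:slow}
N(s)\leq e^{\delta|t-s|/2}N(t)\qquad(s,t\geq0).
\end{equation}

\begin{lem}\label{lem:decor}
Let $F,F_1\in C_c^\infty(X)$, and let $\psi\in C_c^\infty(X)$ or $\psi=1$. Uniformly in $r,s,t\geq0$ and $|\lambda|\leq\lambda_0$,
\begin{align}
\mu_X(\psi E_s\cdot a_sF_1\cdot a_{s+r}F^\circ)&\ll e^{-\delta r}N(s),\label{eq:a}\\
\mu_X(\psi E_t\cdot a_tF^\circ)&\ll(|\lambda|+e^{-\delta t/2})N(t).\label{eq:b}
\end{align}
The term $e^{-\delta t/2}$ can be omitted if $\psi=1$. The constants depend on $F$ only through $\|F\|_{C^k}$.
\end{lem}
\begin{proof}
Substituting $x=za_{-s}$ turns the left side of \eqref{eq:a} into $\mu_X(\Psi\cdot a_rF^\circ)$, where
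\[
\Psi(z)=\psi(za_{-s})F_1(z)\tilde E(z),\qquad\tilde E(z)=\exp\Big(\lambda\int_0^sf(za_{-t})\,dt\Big).
\]
By \eqref{eq:comm}, all $v$-derivatives of positive order of $\psi(zu(v)a_{-s})$ and of $\int_0^sf(zu(v)a_{-t})\,dt$ are bounded independently of $s$. Fix $\omega\in C_c^\infty((-1,1))$ of integral one. Then $v\mapsto\omega(v)\Psi(zu(v))$ has $C^k$-norm $\ll\tilde E(z)$, and it vanishes unless $z$ lies in a compact set determined by $F_1$. By invariance of $\mu_X$ and Lemma \ref{lem:horo},
\[
\mu_X(\Psi\cdot a_rF^\circ)=\iint\omega(v)\Psi(zu(v))F^\circ(zu(v)a_r)\,dv\,d\mu_X(z)\ll e^{-\delta r}\mu_X(\tilde E).
\]
As $\mu_X(\tilde E)=N(s)$, this is \eqref{eq:a}. Next, $E_t=1+\lambda\int_0^tE_s\cdot a_sf\,ds$, so
\begin{equation}\label{eq:duhamel}
\mu_X(\psi E_t\cdot a_tF^\circ)=\mu_X(\psi\cdot a_tF^\circ)+\lambda\int_0^t\mu_X(\psi E_s\cdot a_sf\cdot a_tF^\circ)\,ds.
\end{equation}
The integral is $\ll N(t)$ by \eqref{eq:a} and \eqref{eq:slow}. The first term vanishes if $\psi=1$. Otherwise it is $\ll e^{-\delta t}\leq e^{-\delta t/2}N(t)$, by \eqref{eq:a} and \eqref{eq:slow} with $s=0$.
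\end{proof}

Put $F_r=f\cdot a_rf^\circ\in C_c^\infty(X)$. By \eqref{eq:a} we have $\mu_X(F_r)\ll e^{-\delta r}$, so we may define $\sigma^2=2\int_0^\infty\mu_X(F_r)\,dr$.

\begin{prop}\label{prop:moments}
\leavevmode
\begin{enumerate}
\item There is $C=C(f)\geq1$ with $\mu_X(e^{\lambda(S_T-cT)})\leq e^{C\lambda^2T}$ for all $T\geq0$ and $|\lambda|\leq\lambda_0$.
\item If $\sigma^2>0$, then $\mu_X(e^{\lambda(S_T-cT)})\geq e^{\sigma^2\lambda^2T/4}$ for all large $T$ and all small $|\lambda|$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $N'(t)=\lambda cN(t)+\lambda\mu_X(E_t\cdot a_tf^\circ)$. So \eqref{eq:duhamel} gives
\[
\frac{N'(t)}{N(t)}=\lambda c+\lambda^2J(t),\qquad J(t)=\int_0^t\frac{\mu_X(E_{t-r}\cdot a_{t-r}F_r)}{N(t)}\,dr.
\]
By \eqref{eq:a} and \eqref{eq:slow} the integrand is $\ll e^{-\delta r/2}$. Hence $J$ is bounded, which proves (1).

Now let $r\leq r_0\leq t$. We have $N(t-r)=(1+O_{r_0}(|\lambda|))N(t)$. Together with \eqref{eq:b} for $F=F_r$ and $\psi=1$, this shows that the integrand is $\mu_X(F_r)+O_{r_0}(|\lambda|)$. Therefore
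\[
J(t)=\tfrac12\sigma^2+O(e^{-\delta r_0/2})+O_{r_0}(|\lambda|)\qquad(t\geq r_0).
\]
Taking $r_0$ large and then $|\lambda|$ small gives $J(t)\geq\sigma^2/3$ for $t\geq r_0$, and (2) follows by integration.
\end{proof}

The next lemma is a form of Liv\v sic's theorem.

\begin{lem}\label{lem:livsic}
If $\mu_\phi(f)\neq c$ for some closed geodesic $\phi$, then $\sigma^2>0$.
\end{lem}
\begin{proof}
We have $\|S_T-cT\|_2^2=2\int_0^T(T-r)\mu_X(F_r)\,dr=\sigma^2T+O(1)$, so $\sigma^2\geq0$. Suppose that $\sigma^2=0$. The functions $h_T=-\frac1T\int_0^T(S_t-ct)\,dt$ have mean zero and are bounded in $L^2$. Their derivative along the geodesic flow is $f-S_T/T$, which tends to $f^\circ$ in $L^2$. Their derivative along $n(s)$ is uniformly bounded by \eqref{eq:comm}. A weak limit point $h$ therefore has mean zero, flow derivative $f^\circ$, and bounded distributional derivative along $n(s)$.

Reversing time gives a function with the same properties, but with $u(s)$ in place of $n(s)$. By ergodicity it equals $h$. All first derivatives of $h$ are thus bounded, and we may take $h$ continuous. The identity $S_t-ct=a_th-h$ then holds everywhere, so $\mu_\phi(f)=c$ for every $\phi$.
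\end{proof}

\subsection{Effective Duke's Theorem}

We use the same arithmetic input as \cite[\S2.2]{AE}; see \cite{Duke88} and \cite[Theorem 4.6]{ELMV11}.

\begin{thm}\label{thm:duke}
There are $\gamma>0$ and $k_1\geq1$ such that for all $F\in C_c^\infty(X)$ and all $d$,
\[
|\mu_d(F)-\mu_X(F)|\ll d^{-\gamma}\max_{\mathcal D}\|y^{k_1}\mathcal DF\|_\infty.
\]
The constant is absolute, and $\mathcal D$ runs over the monomials of degree at most $k_1$ in a basis of ${\rm Lie}(G)$.
\end{thm}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

The function $E_T-1$ is smooth and compactly supported in a region $y\ll e^T$. Its derivatives of order at most $k_1$ are $\ll e^{O(T)}$. Theorem \ref{thm:duke} and Proposition \ref{prop:moments}(1) therefore give $\alpha=\alpha(f)>0$ such that
\[
\mu_d(e^{\lambda(S_T-cT)})\leq e^{C\lambda^2T}+O(d^{-\gamma}e^{\alpha T})\qquad(|\lambda|\leq\lambda_0).
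\]
Choose $T=\frac\gamma\alpha\log d$, so that the right side is $\ll e^{C\lambda^2T}$. The measure $\mu_I$ is invariant and satisfies $\mu_I\leq\varphi(I)\mu_d$. By Jensen's inequality,
\[
\lambda T(\mu_I(f)-c)\leq\log\mu_I(e^{\lambda(S_T-cT)})\leq\log\varphi(I)+C\lambda^2T+O(1).
\]
If $\log(2\varphi(I))\leq\lambda_0^2T$, we take $\lambda=\pm(\log(2\varphi(I))/T)^{1/2}$ and obtain the theorem. Otherwise the trivial bound $2\|f\|_\infty$ suffices.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We find many nearly closed orbit segments on which $f$ is biased, close them up, and sort them by discriminant. Fix a non-zero $\psi\in C_c^\infty(X)$ with $0\leq\psi\leq1$, supported in a sufficiently small ball. We need the following case of the Anosov closing lemma.

\begin{lem}\label{lem:closing}
If $T$ is large and $\psi(x)\psi(xa_T)\neq0$, then $x=zn(s_1)u(s_2)$ with $|s_1|\leq1$ and $|s_2|\leq e^{-T}$, where $za_l=z$ for some $l$ with $|l-T|\leq1$.
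\end{lem}
\begin{proof}
We have $xa_Th=x$ for some $h=(h_{ij})$ close to the identity. The matrix $a_Th$ has eigenvalues $e^{\pm l/2}$ with $|l-T|\leq1$. Its left eigenvectors are $(1,O(|h_{12}|))$ and $(O(|h_{21}|e^{-T}),1)$. So $a_Th=p^{-1}a_lp$ with $p=n(s_1)u(s_2)$ as required, and $z=xp^{-1}$ is fixed by $a_l$.
\end{proof}

By Lemma \ref{lem:livsic} we have $\sigma^2>0$. Let $T=\log D-1$ and $\lambda=(\xi/T)^{1/2}$, where $\xi_0\leq\xi\leq\eta T$. Here $\xi_0\geq1$ is a large constant and $\eta>0$ is a small constant, both depending only on $f$. Put $b=\mu_X(\psi)$. We apply \eqref{eq:b} twice, the second time with time reversed:
\begin{align*}
\mu_X(\psi E_T\cdot a_T\psi)&=b\,\mu_X(\psi E_T)+O(\lambda+e^{-\delta T/2})N(T),\\
\mu_X(\psi E_T)&=(b+O(\lambda))N(T).
\end{align*}
By Proposition \ref{prop:moments}, the function $Z=\psi\cdot a_T\psi\cdot e^{\lambda(S_T-cT)}$ then satisfies
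\[
\mu_X(Z)\geq\tfrac12b^2e^{\sigma^2\xi/4}\geq2e^{\sigma^2\xi/8},\qquad\mu_X(Z^2)\leq e^{4C\xi}.
\]
By the Paley--Zygmund inequality, the set $U=\{Z\geq\frac12\mu_X(Z)\}$ has measure at least $e^{-4C\xi}$. On $U$ we have $S_T-cT\geq\frac18\sigma^2(\xi T)^{1/2}$.

Let $\mathcal P$ be the set of closed geodesics through the points $z$ that Lemma \ref{lem:closing} attaches to the points $x\in U$. Since $xa_t=za_tn(s_1e^{-t})u(s_2e^t)$, we have $S_T(x)=S_l(z)+O(1)$. Thus, for large $D$,
\begin{equation}\label{eq:bias}
\mu_\phi(f)-c\geq\tfrac19\sigma^2(\xi/T)^{1/2}\qquad(\phi\in\mathcal P).
\end{equation}
The points $x$ attached to a given $\phi$ form a set of measure $\ll l(\phi)e^{-T}$. Hence $l(\mathcal P)\gg De^{-4C\xi}$, which is $\gg D^{4/5}$ when $\eta$ is small.

Each $\phi\in\mathcal P$ has length at most $\log D$, and so has discriminant at most $D$. By Fact \ref{fact}, the collections with $d<\sqrt D$ have total length at most $D^{3/4+o(1)}$, and those with $l_d\leq\log D$ have total length $\ll D$. So there is $d\in[\sqrt D,D]$ for which $I=\mathcal P\cap\cG_d$ satisfies $\varphi(I)\ll e^{4C\xi}$. We write this as $\varphi(I)\leq e^{C_1\xi}$ with $C_1=C_1(f)$.

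If $K\geq e^{C_1\xi_0}$, take $\xi=\min(C_1^{-1}\log K,\eta T)$. Then $\xi\gg\log K$, and \eqref{eq:bias} proves the theorem.

If $2\leq K<e^{C_1\xi_0}$, take $\xi=\xi_0$ and put $h=|\cG_d|$. We are done unless $|I|<h/2$. In that case, order $\cG_d$ by decreasing $\mu_\phi(f)$, and let $P(j)$ be the sum of the first $j$ values of $\mu_\phi(f)-\mu_d(f)$. We have $|I|\gg h$ and $\mu_d(f)-c\ll D^{-\gamma/2}$, so $P(|I|)\gg hT^{-1/2}$. As $P$ is concave and $P(h)=0$, we get $P(\lceil h/2\rceil)\geq\frac13P(|I|)$. The first $\lceil h/2\rceil$ geodesics form the required subcollection.\qed

\section{Proof of Theorem \ref{thm:almost}}\label{sec:almost}

We express the variance through the Fourier coefficients of a theta series on ${\rm Sp}_4$, and apply Parseval's identity to all discriminants at once. The link between torus periods and such coefficients goes back to Yoshida \cite{Yoshida}, and the underlying orbits are Bhargava's cubes \cite{Bhargava}.

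For $\psi\in C_c^\infty(G)$ put $F_\psi(x)=\int_GF(xg)\psi(g)\,dg$. Write $\int_\phi$ for the integral along $\phi$ with respect to arc length.

\begin{prop}\label{prop:theta}
Let $Y\geq1$, and let $F$ be a bounded measurable function on $X$ with $\mu_X(F)=0$ which vanishes where $y>Y$. For $D\geq2$,
\[
\sum_{D/16\leq d\leq D}\frac1{l_d}\bigg(\sum_{\phi\in\cG_d}\Big(\int_\phi F_\psi\Big)^2\bigg)^2\ll D^2(\log D)^2\,(Y\|F\|_1)^4,
\]
where the implied constant depends only on $\psi$.
\end{prop}

\subsection{Unfolding}

For $v=(M_1,M_2)\in W:=M_2(\bR)^2$ define the binary form $Q_v(\xi_1,\xi_2)=\det(\xi_1M_1+\xi_2M_2)$. The group $G^3$ acts on the right by
\[
v\cdot(g_1,g_2,g_3)=(g_1^{-1}M_1g_2,\ g_1^{-1}M_2g_2)\,g_3,
\]
where the pair is multiplied by $g_3$ as a row vector. Then $Q_{v\cdot g}=Q_v\circ g_3$. The point $v_0=(\diag(1,0),\diag(0,1))$ has stabilizer
\[
H=\{(h_1,h_2,h_1h_2^{-1}):h_1,h_2\in G\text{ diagonal}\}.
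\]
The discriminant of $Q_{rv_0\cdot g}$ is $r^4$. By a dimension count, $(r,g)\mapsto rv_0\cdot g$ is a diffeomorphism from $\bR_{>0}\times H\backslash G^3$ onto an open subset of $W$. Fix a non-zero $\psi_0\geq0$ in $C_c^\infty(G)$, and $\beta\in C_c^\infty(\bR_{>0})$ equal to $1$ on $[\frac12,1]$. Define $\Phi\in C_c^\infty(W)$, supported in this open set, by
\[
\Phi(rv_0\cdot g)=\beta(r)\int_H\psi(h_1g_1)\psi(h_2g_2)\psi_0(h_3g_3)\,dh.
\]
For an integral form $Q$ and $g\in G$ put
\[
R(Q,g)=\iint_{X^2}F(g_1)F(g_2)\sum_{\substack{v\in M_2(\bZ)^2\\Q_v=Q}}\Phi\big(D^{-1/4}v\cdot(g_1,g_2,g)\big)\,d\mu_X(g_1)\,d\mu_X(g_2).
\]
Let $P_d$ be the $\Gamma$-class of the principal form $(1,b,c)$ of discriminant $d$.

\begin{lem}\label{lem:unfold}
For $D/16\leq d\leq D$ we have
\[
\sum_{\phi\in\cG_d}\Big(\int_\phi F_\psi\Big)^2\ll\int_X\sum_{Q\in P_d}R(Q,g)\,d\mu_X(g).
\]
\end{lem}
\begin{proof}
The right side unfolds to a sum over the $\Gamma^3$-orbits of integral $v$ with $Q_v\in P_d$. Using the third factor of $\Gamma^3$ we arrange that $Q_v=(1,b,c)$, so that $M_1\in\Gamma$. Using the first factor we then arrange that $v=(1,M)$. The eigenvalues of $M$ are $\omega_\pm=(b\pm\sqrt d)/2$. Write
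\[
M=g_v\diag(\omega_-,\omega_+)g_v^{-1},\qquad\mat1{\omega_-}1{\omega_+}=d^{1/4}p,\qquad g_v,p\in G.
\]
Then $k_v=(g_v,g_v,p^{-1})$ satisfies $v\cdot k_v=d^{1/4}v_0$. The orbit $\phi_v$ of $\Gamma g_v$ is a closed geodesic, of discriminant $d$ divided by a square. It depends only on the $\Gamma^3$-orbit of $v$, since $k_v$ is unique modulo $H$. Every $\phi\in\cG_d$ occurs: if $\Gamma g\in\phi$, then $g\diag(\omega_-,\omega_+)g^{-1}$ is integral.

Put $H_v=H\cap k_v^{-1}\Gamma^3k_v$. This is a lattice in $H$, because it contains $(a_{l_d},1,a_{l_d})$ and $(1,a_{l_d},a_{-l_d})$. Translate the variable in $G^3$ by $k_v$ and insert the definition of $\Phi$. The contribution of the orbit of $v$ becomes a fixed positive constant times
\[
\int_{H_v\backslash H}F_\psi(\Gamma g_vh_1)F_\psi(\Gamma g_vh_2)\,dh.
\]
As $H_v\backslash H$ is a finite cover of $\phi_v\times\phi_v$, this is a positive integer multiple of $(\int_{\phi_v}F_\psi)^2$. All contributions are non-negative, so we may discard those with $\phi_v\notin\cG_d$.
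\end{proof}

If $R(Q,g)\neq0$, then $D^{-1/2}Q\circ g$ lies in a fixed compact set $\mathcal K$ of forms of positive discriminant. For $Q\in P_d$ this forces $y(g)\ll D^{1/2}$, since $|Q|\geq1$ on non-zero integer vectors. Unfolding along the principal geodesic also gives
\[
\int_X\#\{Q\in P_d:D^{-1/2}Q\circ g\in\mathcal K\}\,d\mu_X(g)\ll l_d.
\]
Apply the Cauchy--Schwarz inequality in Lemma \ref{lem:unfold} and sum over $d$. The left side of Proposition \ref{prop:theta} is then
\begin{equation}\label{eq:meansquare}
\ll\int_{y(g)\ll D^{1/2}}\sum_Q|R(Q,g)|^2\,d\mu_X(g),
\end{equation}
where $Q$ now runs over all integral forms.

\subsection{The theta series}

For $Z=\mat{z_1}{z_2}{z_2}{z_3}$ and $Q=(q_1,q_2,q_3)$ put $\langle Z,Q\rangle=\sum z_iq_i$. For $B\in{\rm GL}_2(\bR)$ put $h(Z,B)=\mat1Z01\mat B00{{}^tB^{-1}}\in{\rm Sp}_4(\bR)$.

The form $\det$ on $M_2(\bR)$ has signature $(2,2)$, and each lattice $L=g_1^{-1}M_2(\bZ)g_2$ is even and unimodular for it. We use the following standard facts \cite{Weil,LV}. The Weil representation $\varrho$ of ${\rm Sp}_4(\bR)$ acts continuously on the Schwartz space of $W$, with
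\[
\varrho(h(Z,B))\Phi(v)=e^{2\pi i\langle Z,Q_v\rangle}(\det B)^2\,\Phi(vB),
\]
and $h\mapsto\sum_{v\in L^2}\varrho(h)\Phi(v)$ is left invariant under ${\rm Sp}_4(\bZ)$. Let $\Theta(h)$ be the integral of this sum against $F(g_1)F(g_2)$ over $X^2$. Then
\begin{equation}\label{eq:fourier}
\sum_QR(Q,g)e^{2\pi i\langle Z,Q\rangle}=D\,\Theta\big(h(Z,D^{-1/4}g)\big).
\end{equation}

\begin{lem}\label{lem:thetabound}
We have $|\Theta(h)|\ll(Y\|F\|_1)^2\sys(\bZ^4h)^{-2}$.
\end{lem}
\begin{proof}
By reduction theory we may assume that $h=\diag(b_1,b_2,b_1^{-1},b_2^{-1})h'$, with $b_1\gg b_2\gg1$ and $h'$ in a fixed compact set. Then $\sys(\bZ^4h)\asymp b_1^{-1}$, and
\[
\varrho(h)\Phi(M_1,M_2)=(b_1b_2)^2\,\Phi'(b_1M_1,b_2M_2)
\]
with $\Phi'$ in a bounded set of Schwartz functions. The term $v=0$ does not depend on $g_1,g_2$, so it contributes nothing, as $\mu_X(F)=0$. The other terms sum to
\[
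\ll(b_1b_2)^2\big(\Sigma(b_2)^2-1\big),\qquad\text{where }\Sigma(b)=\sum_{M\in L}(1+b|M|)^{-5}.
\]
Put $y_i=y(g_i)\leq Y$. Up to bounded distortion, $L$ is rectangular with side lengths $(y_1y_2)^{\pm1/2}$ and $(y_1/y_2)^{\pm1/2}$. Hence $\Sigma(b)\ll Y/b$ for $1\ll b\leq Y$, and $\Sigma(b)-1\ll(Y/b)^5$ for $b\geq Y$. In both cases $b^2(\Sigma(b)^2-1)\ll Y^2$. The sum is therefore $\ll b_1^2Y^2$, and we integrate over $g_1$ and $g_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Fix $g$ with $y=y(g)\ll D^{1/2}$, and let $B=D^{-1/4}g$. The lattice $\Lambda_Z=\bZ^4h(Z,B)$ consists of the vectors
\[
\big(mB,\ (mZ+m')\,{}^tB^{-1}\big),\qquad m,m'\in\bZ^2.
\]
Its non-zero vectors with $m=0$ have length at least $D^{1/4}y^{-1/2}\gg1$. Since $\sys(\bZ^2B)=D^{-1/4}y^{-1/2}$, we have $\sys(\Lambda_Z)\gg D^{-1/2}$, and there are $\ll r^2D^{1/2}y$ vectors $m\neq0$ with $|mB|\leq r$.

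For each such $m$, the point $mZ$ is uniformly distributed in $\bR^2/\bZ^2$ as $Z$ ranges over $[0,1]^3$. So the set of $Z$ for which $|(mZ+m')\,{}^tB^{-1}|\leq r$ for some $m'$ has measure at most $\pi r^2D^{-1/2}$. It follows that $\{Z:\sys(\Lambda_Z)\leq r\}$ has measure $\ll yr^4$. Summing dyadically over $r$ gives
\[
\int_{[0,1]^3}\sys(\Lambda_Z)^{-4}\,dZ\ll y\log D.
\]
By \eqref{eq:fourier}, Parseval's identity and Lemma \ref{lem:thetabound},
\[
\sum_Q|R(Q,g)|^2\ll D^2(Y\|F\|_1)^4\,y\log D.
\]
Insert this in \eqref{eq:meansquare} and use $\int_{y\ll D^{1/2}}y\,d\mu_X\ll\log D$.
\end{proof}

\subsection{Completion of the proof}

Consider the seminorm
\[
\|F\|_{(D)}=\bigg(\sum_{D/16\leq d\leq D}l_d\Big(\frac1{|\cG_d|}\sum_{\phi\in\cG_d}\mu_\phi(F)^2\Big)^2\bigg)^{1/4}.
\]
By Fact \ref{fact}(3), Proposition \ref{prop:theta} gives $\|F_\psi\|_{(D)}\ll D^{1/4+\epsilon}\,Y\|F\|_1$. We need $\|f^\circ\|_{(D)}\ll D^{1/4+\epsilon}$.

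By the theorem of Dixmier and Malliavin \cite{DM}, every element of $C_c^\infty(G)$ is a finite sum of convolutions of two such elements. So $f$ is a finite sum of functions $F_\psi$ with $F\in C_c^\infty(X)$, and it suffices to treat $(F^\circ)_\psi$. Let $A_j=\{2^{j-1}<y\leq2^j\}$ for $j\geq0$, and let $\chi=1_{A_0}/\mu_X(A_0)$. Then
\[
F^\circ=\big(F-\mu_X(F)\chi\big)-\mu_X(F)\sum_{j\geq0}\big(1_{A_j}-\mu_X(A_j)\chi\big).
\]
Since $\mu_X(A_j)\ll2^{-j}$, each bracket satisfies the hypotheses of Proposition \ref{prop:theta} with $Y\|\cdot\|_1\ll1$. There are $O(\log D)$ brackets with $2^j\leq D$. After smoothing by $\psi$, the sum of the others is $O(1/D)$ on $\cG_d$, because $y\leq\sqrt d$ there. This proves the bound for $\|f^\circ\|_{(D)}$.

Summing over ranges of $d$ gives the first claim of Theorem \ref{thm:almost}. It implies that $l_dV_d(f)^2\leq d^\theta$ for all but $O(D^{1-\theta+\epsilon})$ discriminants $d\leq D$. The second claim then follows from \eqref{eq:CS}.\qed

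\begin{rem}
We may sum the first claim over a dense sequence of test functions, with rapidly decreasing weights. This gives a single exceptional set for the whole sequence, at the cost of a constant depending on the function in the final bound.
\end{rem}

\section{Long but non-equidistributing geodesics}\label{sec:long}

Let $d=q^2d_0$ with $d_0=t^2-4$ be as in Theorem \ref{thm:threshold}. Then $\kappa>1$ and $d\asymp q^{1/\rho}$. The unit $\epsilon_0=(t+\sqrt{d_0})/2$ generates $\cO_{d_0}$ and is its least unit of norm one above $1$. Thus $l_{d_0}=2\kappa\log q+O(1)$. Let $T_qf(x)$ be the average of $f$ over the $q+1$ sublattices of index $q$ in $x$, rescaled to covolume one.

\begin{lem}\label{lem:bijection}
We have $l_d=ql_{d_0}$. There is a bijection $\tau:\cG_{d_0}\to\cG_d$ such that $\mu_{\tau\phi}(f)=\mu_\phi(T_qf)+O(\|f\|_\infty/q)$.
\end{lem}
\begin{proof}
Let $\Lambda$ lie on $\phi\in\cG_{d_0}$, and put $\nu=\epsilon_0-1$. We have $\nu^2=(t-2)\epsilon_0\in q\cO_{d_0}$ and $\nu\notin q\cO_{d_0}$. So $\nu$ acts on $\Lambda/q\Lambda$ as a non-zero nilpotent map. Hence $\epsilon_0$, which acts as $a_{l_{d_0}}$, fixes one sublattice of index $q$ and permutes the other $q$ cyclically.

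Let $\Lambda'$ be one of these $q$ sublattices. The orders of $\Lambda$ and $\Lambda'$ each contain $q$ times the other, so the ratio of their conductors is $1$ or $q^{\pm1}$. As $\epsilon_0$ does not preserve $\Lambda'$, the order of $\Lambda'$ is $\cO_d$. As $\Lambda$ runs over $\phi$, these $q$ sublattices trace out a single geodesic $\tau\phi\in\cG_d$ of length $ql_{d_0}$. This gives the formula for $\mu_{\tau\phi}$.

The map $\tau$ is injective because $\Lambda=\Lambda'+\Lambda'\epsilon_0$. Since $q\mid d_0$, we have $(\frac d\cdot)=(\frac{d_0}\cdot)$. Fact \ref{fact}(3) now gives $|\cG_d|=|\cG_{d_0}|$, so $\tau$ is bijective.
\end{proof}

In particular $l_d=d^{\rho+o(1)}$. We next show that $T_q$ equidistributes the points below height $q$ and leaves those far above it in the cusp.

\begin{lem}\label{lem:hecke}
There is $\delta'>0$ such that, for each $f\in C_c^\infty(X)$ and a suitable $C_f\geq1$,
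\[
|T_qf-\mu_X(f)1_{y\leq q}|\ll(y/q)^{\delta'}1_{y\leq C_fq}.
\]
\end{lem}
\begin{proof}
Every rescaled sublattice of index $q$ in $x$ has height at least $y(x)/q$. So $T_qf(x)=0$ for $y(x)>C_fq$, and we may assume that $y=y(x)\leq q$.

Suppose that $y\leq q^{1/4}$. The operator $T_q$ commutes with $G$ and has norm $\ll q^{-1/4}$ on the functions of mean zero in $L^2(X)$; see \cite{COU}. A fixed ball in $G$ covers its image around $x$ at most $O(y)$ times. Sobolev's inequality therefore gives $|T_qf(x)-\mu_X(f)|\ll y^{1/2}q^{-1/4}\leq q^{-1/8}$.

Suppose that $y>q^{1/4}$, and write $x=\Gamma n(s_0)a_{\log y}k$ with $k\in{\rm SO}(2)$. All but one of the rescaled sublattices are the points
\[
\Gamma n\big((s_0+j)/q\big)\,a_{\log(y/q)}\,k,\qquad0\leq j<q.
\]
The function $s\mapsto f(\Gamma n(s)a_{\log(y/q)}k)$ has period one and derivative $O(q/y)$. So $T_qf(x)$ equals its integral over a period up to $O(1/y)$. By Lemma \ref{lem:horo}, with time reversed and a partition of unity, this integral is $\mu_X(f)+O((y/q)^\delta)$. We may take $\delta'=\min(\delta,\frac18)$.
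\end{proof}

Recall the description of the excursions of $\cG_{d_0}$ into the region $y>1$. They correspond to the primitive forms $(m,b,\ast)$ of discriminant $d_0$ with $Y:=\sqrt{d_0}/(2|m|)>1$, where $b$ is taken modulo $2m$. Along such an excursion the height is $Y/\cosh s$, where $s$ is arc length from the top. So for $1\leq Y'\leq Y$ the excursion spends time $2\log(Y/Y')+O(1)$ above height $Y'$.

An excursion which goes above $q^{1/2}$ has length $\gg\log q$, and the integral of $(y/q)^{\delta'}1_{y\leq C_fq}$ along it is $O(1)$. Below height $q^{1/2}$ this function is at most $q^{-\delta'/2}$. Lemmas \ref{lem:bijection} and \ref{lem:hecke} therefore give, for every non-empty $I_0\subset\cG_{d_0}$,
\begin{equation}\label{eq:mass}
\mu_{\tau I_0}(f)=\mu_{I_0}(\{y\leq q\})\,\mu_X(f)+O(1/\log q),\qquad\varphi(\tau I_0)=\varphi(I_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
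(1) The congruence $b^2\equiv d_0\pmod{4m}$ has $\ll|m|^\epsilon\gcd(m,d_0)^{1/2}$ solutions. So $\cG_{d_0}$ has $\ll d^\epsilon\sqrt{d_0}/q$ excursions above height $q$, each of length $O(\log d)$. Hence $\mu_{d_0}(\{y>q\})\ll d^\epsilon/q$. If $\varphi(I_0)\leq d^a$ with $a<\rho$, then $\mu_{I_0}(\{y>q\})\ll d^{a-\rho+\epsilon}\to0$. Now apply \eqref{eq:mass}.

(2) Choose $0<\beta<\kappa-1$ with $\rho(\kappa-\beta)<a$, and let $q$ be a large prime. Consider the primes $p\neq q$ in $(\frac12q^\beta,q^\beta]$ and the integers $2\leq\alpha\leq p-2$. For each pair $(p,\alpha)$ we have $pq\leq q^\kappa$, so there are $\gg q^{\kappa-1-\beta}$ integers $t\in(q^\kappa,2q^\kappa]$ with
\[
t\equiv2\pmod q,\qquad\alpha^2-t\alpha+1\equiv0\pmod p.
\]
For such $t$, the form $(p,\ t-2\alpha,\ (\alpha^2-t\alpha+1)/p)$ has discriminant $t^2-4$. It is primitive, because $t-2\alpha\equiv\alpha^{-1}-\alpha\not\equiv0\pmod p$. For fixed $t$, different pairs give different excursions.

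There are $\gg q^{2\beta}/\log q$ pairs and $\ll q^{\kappa-1}$ values of $t$. So for some $t$, the collection $\cG_{d_0}$ has $\gg q^\beta/\log q$ excursions of height $\asymp q^{\kappa-\beta}$. Let $I_0$ be the set of geodesics containing one of them. Each geodesic contains $O(1)$ of them, since $l_{d_0}\ll\log q$. As $|\cG_{d_0}|=q^{\kappa+o(1)}$, we get $\varphi(I_0)\leq q^{\kappa-\beta+o(1)}\leq d^a$.

Each $\phi\in I_0$ spends time at least $2\log q-O(1)$ below height $q$, and at least $2(\kappa-\beta-1)\log q-O(1)$ above it. Thus
\[
\frac1\kappa-o(1)\leq\mu_{I_0}(\{y\leq q\})\leq\frac{1+\beta}\kappa+o(1).
\]
Since $1+\beta<\kappa$, the claim follows from \eqref{eq:mass} on passing to a subsequence.

(3) Let $\phi\in\cG_{d_0}$ be the geodesic of the form $(1,t,1)$. It has an excursion of height $\asymp q^\kappa$, which takes up all but $O(1)$ of its length. So $\mu_\phi(\{y\leq q\})\to1/\kappa=2\rho/(1-2\rho)$, and by \eqref{eq:mass} we may take $\phi_d=\tau\phi$.
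\end{proof}

\end{document}
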